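\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aff}{Aff}

\title{An Elementary Proof of the Energy Bound in the Affine Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petridis, Roche-Newton, Rudnev and Warren used the point-plane incidence theorem to bound the energy of a finite subset of the affine group. We give a short, self-contained proof of their bound, consisting of a double count, a dimension count and a divisibility argument for two polynomials. It works over every field, has explicit constants, and yields the point-plane theorem as a by-product.
\end{abstract}

\section{Introduction}

Throughout, $\F$ is an arbitrary field. We write $p$ for its characteristic if this is positive, and set $p=\infty$ otherwise. The group $\Aff(\F)$ consists of the maps $g(x)=g_1x+g_2$ with $g_1\neq0$, under composition. We identify $g$ with the point $(g_1,g_2)\in\F^2$. A finite set $A\subset\Aff(\F)$ has two energies,
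\[
E(A):=|\{(g,h,u,v)\in A^4: g^{-1}h=u^{-1}v\}|,\qquad
E^*(A):=|\{(g,h,u,v)\in A^4: gh=uv\}|.
\]
Both are at most $|A|^3$, and this order of magnitude is attained by progressions in Abelian subgroups. These subgroups lie on lines, so any better estimate has to take collinear points into account.

Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW} found such an estimate and applied it to growth in $\Aff(\F)$, to rich lines in grids and to a question of Zhao. They sort the quadruples counted by $E(A)$ according to the value of $g_1v_1=h_1u_1$, and bound each class by the following theorem from \cite{Ru}.\footnote{We write $U\ll V$ if $U\leq CV$ for an absolute constant $C$, and $I(X,\Pi)$ for the number of pairs $(z,\pi)\in X\times\Pi$ with $z\in\pi$.}

\begin{theorem}[Rudnev]\label{t:pp}
Let $X$ be a finite set of points in $\mathbb P^3(\F)$, at most $k$ of them on any line, and let $\Pi$ be a finite set of planes. If $|X|\leq|\Pi|$, $p\neq2$ and $|X|\leq p^2$, then
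\[
I(X,\Pi)\ll|\Pi||X|^{1/2}+k|\Pi|.
\]
\end{theorem}

Almost all of the difficulty lies in Theorem \ref{t:pp}. Its original proof and the shorter one by de Zeeuw \cite{dZ} rest on the work of Guth and Katz \cite{GK} and Koll\'ar \cite{Ko} on lines in space, and hence on the flecnode polynomial and the theory of ruled surfaces.

Over $\mathbb R$ there is a second route. The appendix of \cite{PRRW}, building on an approach of Lund and Petridis \cite{LP}, deduces Theorem \ref{t:pp} by applying Beck's theorem \cite{Beck} in each plane. Lewko \cite{Le} and Miao and Xie \cite{MX} have recently extended the Szemer\'edi--Trotter theorem \cite{ST} to positive characteristic (see also Yu \cite{Yu}), which opens this route over general fields. It requires an interpolation in three variables, a reduction to square-free polynomials, a B\'ezout-type bound and a separate count for the exceptional factors. One must then pass from incidences to Beck's theorem, from there to Theorem \ref{t:pp}, and finally to the energy.

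\section{Main results}

We give a direct proof of \cite[Theorem 2.1]{PRRW}, in the following explicit form.

\begin{theorem}\label{t:main}
Suppose that a finite set $A\subset\Aff(\F)$ has at most $M$ points on every line and at most $m$ points on every vertical line, and that $m|A|\leq p^2$. Then
\[
E^*(A)\leq E(A)\leq 5m^{1/2}|A|^{5/2}+M|A|^2.
\]
\end{theorem}

The proof assumes only linear algebra, the Cauchy--Schwarz inequality and unique factorisation in $\F[x,y]$. In particular, it uses none of the theorems mentioned above and no form of B\'ezout's theorem.

Its geometric content is a single planar inequality. For a finite set $S$ in a plane, let $L(S)$ be the set of lines containing at least two points of $S$, and put
\[
\beta(S):=\sum_{\lambda\in L(S)}(|\lambda\cap S|-1).
\]

\begin{theorem}\label{t:plane}
Suppose that a finite set $S\subset\F^2$ has at most $M$ points on every line. Then for every integer $r$ with $0\leq r<p$,
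\[
\beta(S)\geq\frac{r+1}{2}\,(|S|-M-3r).
\]
\end{theorem}

This is a version of the weak Dirac theorem, due over $\mathbb R$ to Beck \cite{Beck} and to Szemer\'edi and Trotter \cite{ST}. Our simplification comes from the fact that it is much easier to prove than the Szemer\'edi--Trotter theorem. If every point of $S$ is on few lines of $L(S)$, then the lines dual to $S$ all solve one differential equation $P(x,y)y'=Q(x,y)$ of low degree. Such an equation has few straight solutions outside a single pencil.

The ingredients have the following origins. The use of the quantity $g_1v_1$ is from \cite{PRRW}, and Lemma \ref{l:count} is a streamlined form of the count in the appendix there. The divisibility in Lemma \ref{l:exist} is the one behind Terao's addition-deletion theorem for arrangements; see \cite[Chapter 4]{OT}. A version of it also appears in \cite{Le}. Lemma \ref{l:few} adapts the classical bound on the number of invariant lines of a polynomial vector field \cite{AGL}, and the polynomial $W$ in its proof defines the inflection, or first extactic, curve \cite{Pe}. For a related use of invariant lines in the theory of arrangements, see \cite{MSS}.

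The closest arguments in incidence theory are those of \cite{Le,MX}, which use a polynomial in $x$, $y$ and a slope variable $z$. Ours, $Q-zP$, is linear in $z$. Lemma \ref{l:few} is the corresponding case of Miao and Xie's differentiation argument, as presented in \cite{Yu}, and linearity reduces that argument to a few lines.

\section{Proofs}

\subsection[Proof of Theorem 2.1]{Proof of Theorem \ref{t:main}}

We deduce Theorem \ref{t:main} from Theorem \ref{t:plane}, which is proved independently in the next subsection. A plane in $\F^n$ means a two-dimensional affine subspace.

\begin{lemma}\label{l:count}
Let $X$ and $\Pi$ be finite sets of points and planes in $\F^n$. Suppose that at most $N$ ordered pairs of points of $X$ lie in a common plane of $\Pi$, and at most $N$ ordered pairs of planes of $\Pi$ contain a common point of $X$. Then
\[
\sum_{\pi\in\Pi}\beta(X\cap\pi)\leq N.
\]
\end{lemma}

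\begin{proof}
Let $\lambda$ run over the lines which contain $\sigma_\lambda\geq2$ points of $X$ and lie in $\tau_\lambda\geq1$ planes of $\Pi$. For integers $\sigma,\tau$ we have
\[
\sigma(\sigma-1)+\tau(\tau-1)-2(\sigma-1)\tau=(\sigma-\tau)(\sigma-\tau-1)\geq0.
\]
Two distinct points lie on only one line, and two distinct planes share at most one line. Hence
\[
2\sum_{\pi\in\Pi}\beta(X\cap\pi)=\sum_\lambda2(\sigma_\lambda-1)\tau_\lambda
\leq\sum_\lambda\sigma_\lambda(\sigma_\lambda-1)+\sum_\lambda\tau_\lambda(\tau_\lambda-1)\leq2N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $A$ is nonempty. With $w=h^{-1}$, the equation $g^{-1}h=u^{-1}v$ becomes $u=vwg$, that is,
\begin{equation}\label{e:plane}
u_1=v_1g_1w_1,\qquad u_2=v_1g_2w_1+v_1w_2+v_2.
\end{equation}
For fixed $g,v\in A$, the solutions $(w,u)\in\F^4$ of \eqref{e:plane} form a plane, the graph of an affine bijection of $\F^2$. The coefficients of this bijection determine $v$ and $g$. We thus have a set $\Pi$ of $|A|^2$ distinct planes, and
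\[
E(A)=\sum_{\pi\in\Pi}|X\cap\pi|,\qquad\text{where } X:=A^{-1}\times A\subset\F^4.
\]
The projection $(w,u)\mapsto u$ is an affine isomorphism from each $\pi$ to $\F^2$, and it takes $X\cap\pi$ into $A$. So $X\cap\pi$ has at most $M$ points on any line.

By \eqref{e:plane}, points $(w,u),(w',u')\in X$ in a common plane of $\Pi$ satisfy $u_1/w_1=u_1'/w_1'$. Likewise, if the planes given by $(g,v)$ and $(g',v')$ share a point of $X$, then $v_1g_1=v_1'g_1'$. In either equation, three of the group elements determine the first coordinate of the fourth, leaving at most $m$ choices for it. Therefore Lemma \ref{l:count} applies with $N=m|A|^3$. Using Theorem \ref{t:plane} in each plane, we obtain for any integer $0\leq r<p$
\[
E(A)\leq\sum_{\pi\in\Pi}\left(M+3r+\frac{2\beta(X\cap\pi)}{r+1}\right)
\leq(M+3r)|A|^2+\frac{2m|A|^3}{r+1}.
\]
Choose $r$ so that $r<\sqrt{m|A|}\leq r+1$. Then $r<p$, and the bound on $E(A)$ follows.

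The inequality $E^*(A)\leq E(A)$ is Shkredov's \cite{Sh}, and we include a proof. Let $\rho(t)$ and $\rho'(t)$ count the pairs $(g,h)\in A^2$ with $g^{-1}h=t$ and with $gh^{-1}=t$, respectively. Since $g^{-1}h=u^{-1}v$ is equivalent to $ug^{-1}=vh^{-1}$, we have $\sum_t\rho(t)^2=\sum_t\rho'(t)^2=E(A)$. Since $gh=uv$ is equivalent to $u^{-1}g=vh^{-1}$, Cauchy--Schwarz gives $E^*(A)=\sum_t\rho(t)\rho'(t)\leq E(A)$.
\end{proof}

\subsection[Proof of Theorem 2.2]{Proof of Theorem \ref{t:plane}}

Fix an integer $0\leq r<p$. Let $V$ be the vector space of pairs $(P,Q)$ of polynomials in $\F[x,y]$ of total degree at most $r$, so that $\dim V=(r+1)(r+2)$. For $s=(a,b)\in\F^2$, let $\ell_s$ be the line $y=ax+b$, and for $(P,Q)\in V$ put
\[
f_s(x):=Q(x,ax+b)-aP(x,ax+b).
\]
This polynomial has degree at most $r$ and depends linearly on $(P,Q)$. It is zero exactly when $\ell_s$ solves $Py'=Q$.

We say that $R\in\F[x,y]$ \emph{vanishes on} $\ell_s$ if $R(x,ax+b)$ is the zero polynomial, or equivalently if $y-ax-b$ divides $R$. A polynomial vanishing on several lines is divisible by the product of their equations. In particular, a nonzero $R$ vanishes on at most $\deg R$ lines.

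\begin{lemma}\label{l:exist}
Let $S\subset\F^2$ be a finite set whose points have distinct first coordinates. Suppose that each point of $S$ lies on at most $d:=\lfloor(r+1)/2\rfloor$ lines of $L(S)$. Then some nonzero $(P,Q)\in V$ satisfies $f_s=0$ for all $s\in S$.
\end{lemma}

\begin{proof}
The lines $\ell_s$, $s\in S$, have distinct slopes, so any two of them meet. If three points of $S$ are collinear, they lie on a line $\{(a,b):ax_0+b=y_0\}$, and the three corresponding lines pass through $(x_0,y_0)$. Hence each $\ell_s$ meets the others in at most $d$ points altogether.

We impose the conditions $f_s=0$ one at a time and keep track of the dimension. Suppose that $(P,Q)$ satisfies the first $i$ conditions, and let $s$ be the next point. The $i$ earlier lines meet $\ell_s$ in at most $d$ points $(x_j,y_j)$, with the $x_j$ distinct. Let $\mu_j\geq1$ of them pass through $(x_j,y_j)$, so that $\sum_j\mu_j=i$. The restriction of
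\[
R_j:=(x-x_j)Q-(y-y_j)P
\]
to any line $\ell_t$ through $(x_j,y_j)$ is $(x-x_j)f_t$. Thus $R_j$ vanishes on the $\mu_j$ earlier lines through this point, and is divisible by the product of their equations. On $\ell_s$ each of these equations restricts to a multiple of $x-x_j$, so $(x-x_j)^{\mu_j}$ divides $(x-x_j)f_s$. Consequently $f_s$ is a multiple of
\[
\prod_j(x-x_j)^{\mu_j-1},
\]
a polynomial of degree at least $i-d$ which does not depend on $(P,Q)$.

It follows that imposing $f_s=0$ lowers the dimension by at most $\max\{0,\,r+1-(i-d)\}$, and in any case by at most $r+1$. Using the second bound for $0\leq i<d$ and the first for $i\geq d$, we find that the total loss is at most
\[
d(r+1)+\big((r+1)+r+\dots+1\big)=(r+1)\left(d+\frac{r+2}{2}\right)<\dim V.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:few}
Let $S\subset\F^2$ be finite, and suppose that some nonzero $(P,Q)\in V$ satisfies $f_s=0$ for all $s\in S$. Then all but at most $3r$ points of $S$ lie on one line.
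\end{lemma}

\begin{proof}
Let $H=\gcd(P,Q)$ have degree $k$. Discard the at most $k$ points $s$ for which $H$ vanishes on $\ell_s$, and divide $P$ and $Q$ by $H$. Now $P$ and $Q$ are coprime, of degree at most $r-k$, and $f_s=0$ still holds for the remaining points. With subscripts $x,y$ denoting partial derivatives, set
\[
W:=P^2Q_x+PQ(Q_y-P_x)-Q^2P_y.
\]
For a remaining point $s=(a,b)$ we have $Q=aP$ on $\ell_s$, so on this line
\[
W=P^2\big(Q_x+a(Q_y-P_x)-a^2P_y\big)=P^2f_s'=0.
\]
If $W\neq0$, we conclude that $|S|\leq k+\deg W\leq k+3(r-k)\leq3r$.

Suppose that $W=0$. We claim that
\begin{equation}\label{e:pencil}
P=c_0x+c_1,\qquad Q=c_0y+c_2
\end{equation}
for some $c_0,c_1,c_2\in\F$. If one of $P,Q$ is zero, the other is constant by coprimality, and the claim holds. Otherwise, $W=0$ shows that $P$ divides $Q^2P_y$. Hence $P$ divides $P_y$, and comparing degrees gives $P_y=0$. In the same way $Q_x=0$, and then $W=0$ reads $P_x=Q_y$. As the degrees are less than $p$, we get $P\in\F[x]$ and $Q\in\F[y]$. So $P_x=Q_y$ is a constant $c_0$, and \eqref{e:pencil} follows, again because the degrees are less than $p$.

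By \eqref{e:pencil}, the equation $f_s=0$ says that $c_0b-c_1a+c_2=0$. The $c_i$ are not all zero, so the remaining points lie on one line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Collinearity is unaffected by extending the field, so we may take $\F$ to be infinite. After a shear $(a,b)\mapsto(a+cb,b)$, with $c$ outside a finite set, the points of $S$ have distinct first coordinates.

We use induction on $|S|$. If $|S|\leq M+3r$ there is nothing to prove. Otherwise the conclusion of Lemma \ref{l:few} fails for $S$, so by Lemma \ref{l:exist} some point $s\in S$ lies on more than $(r+1)/2$ lines of $L(S)$. Deleting $s$ lowers the contribution of each of these lines to $\beta$ by one, and leaves the other contributions unchanged. Therefore
\[
\beta(S)\geq\beta(S\setminus\{s\})+\frac{r+1}{2}\geq\frac{r+1}{2}\,(|S|-M-3r).\qedhere
\]
\end{proof}

This also completes the proof of Theorem \ref{t:main}. The condition $r<p$ was needed only to reach \eqref{e:pencil}, and it cannot be dropped there. The pair $P=x^p-x$, $Q=y^p-y$ has $W=0$ and satisfies $f_s=0$ for every $s\in\F_p^2$; the same example appears in \cite{Yu}.

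\section[Appendix]{Appendix: The Point-Plane Theorem}

Although we did not need Theorem \ref{t:pp}, the argument above proves it too, with explicit constants and including the case $p=2$.

\begin{proof}[Proof of Theorem \ref{t:pp}]
We show that
\[
I(X,\Pi)\leq(5|X|^{1/2}+k)|\Pi|.
\]
Let $n=|X|\geq1$. Keeping only the $n$ richest planes does not lower the average number of points per plane, so we may assume that $|\Pi|=n$. After extending the field, choose a plane at infinity which misses $X$ and is not in $\Pi$. Lemma \ref{l:count} applies with $N=n^2$, and Theorem \ref{t:plane} gives
\[
I(X,\Pi)\leq(k+3r)n+\frac{2n^2}{r+1}
\]
for every integer $0\leq r<p$. It remains to take $r<\sqrt n\leq r+1$.
\end{proof}

\end{document}
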